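\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title{A short proof of exponential mixing for the Teichm\"uller flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avila, Gou\"ezel and Yoccoz that the
Teichm\"uller flow mixes exponentially fast on each component of a stratum of
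Abelian differentials, for their full class of (possibly unbounded) H\"older
observables. If a certain spectral gap failed, a diagonal matrix and an
irrational rotation would preserve a common probability measure, either on the
cosphere bundle of the stratum or on the projective line. Neither measure exists.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $X$ be a connected component of a stratum of Abelian differentials of area
one. The group $G=\SL(2,\R)$ acts on $X$, by acting linearly on the real and
imaginary parts of a differential. We write
\[
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\]
The action of $a_t$ is the Teichm\"uller flow. Masur \cite{Ma} and Veech
\cite{Ve1,Ve2} showed that $X$ carries a smooth $G$-invariant probability measure
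$\nu$ for which this flow is mixing. In other words, for
$f,\varphi\in L^2(\nu)$, the correlation
\begin{equation}\label{eq:cor}
\Cor_{f,\varphi}(h)=\int f\cdot\varphi\circ h\dd\nu-\int f\dd\nu\int\varphi\dd\nu,
\qquad h\in G,
\end{equation}
tends to $0$ along $h=a_t$, $t\to\infty$. Our purpose is to give a short proof of
the quantitative form of this statement.

\begin{mainthm}[Avila, Gou\"ezel, Yoccoz \cite{AGY}]
If $f$ and $\varphi$ are H\"older observables on $X$, then
$\Cor_{f,\varphi}(a_t)$ decays exponentially with $t$.
\end{mainthm}

The precise version is Theorem~\ref{thm:decay} below. It has the same hypotheses
and the same conclusion as \cite[Theorem 2.14]{AGY}.

The proofs known to us follow one of two routes. In \cite{AGY}, the flow is coded
by Rauzy--Veech induction, the return times of the coding are shown to have
exponential tails, and Dolgopyat's method \cite{Do} is applied to the resulting
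suspension. Avila and Resende \cite{AR} carried this over to quadratic
differentials. Hamenst\"adt \cite{Ha} recently treated all affine invariant
manifolds in this way, with a coding by train tracks and the abstract mixing
criterion of \cite{AGY}. The second route is that of Avila and Gou\"ezel
\cite{AG}. They prove quasi-compactness of a resolvent of the flow on an
anisotropic Banach space, using the recurrence estimates of Eskin and Masur
\cite{EM} (see also \cite{At}), and come back to $L^2$ through the asymptotics of
spherical functions.

The proof given here needs no coding, no recurrence estimate, no transfer
operator and no classification of unitary representations. We show that the two
matrices
\[
a=a_1,\qquad r=r_1\quad\text{(the rotation by one radian)}
\]
have no common almost invariant vectors in $L^2_0(\nu)\otimes L^2_0(\nu)$, where
$L^2_0$ denotes the functions of mean zero. Since the flow is mixing, such
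vectors would have to lose compactness, and there are two ways of doing so. If
they oscillate faster and faster, their frequencies define an invariant measure
on the cosphere bundle. This is ruled out in Section~\ref{sec:cosphere} by a
function which increases under $a$. If they escape to infinity, the directions of
the short curves define an invariant measure on the real projective line $\P^1$,
which is absurd (Section~\ref{sec:infinity}). The two cases are put together in
Section~\ref{sec:proof}, and the passage to H\"older observables is the
elementary computation of Section~\ref{sec:reduction}.

Besides the theorem of Masur and Veech, we only quote classical facts: the collar
lemma, Wolpert's inequality, Mumford's compactness criterion, the existence of
flat geodesics, and the basic properties of principal symbols. Each is stated
where it is used. The following result, derived in \cite{AGY} from the Main
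Theorem, is obtained on the way.

\begin{cor}\label{cor:gap}
The representation of $G$ on $L^2_0(\nu)$ has no almost invariant vectors.
\end{cor}

\begin{rem}
Several ideas are borrowed. The closest precedent for the treatment of high
frequencies is the work of DeWitt and Dolgopyat \cite{DD}. For random
diffeomorphisms of a closed manifold, they use pseudodifferential operators to
deduce an essential spectral gap from expansion of covectors. Our measure on the
cosphere bundle is a defect measure in the sense of G\'erard \cite{Ge} and Tartar
\cite{Ta}, and Lemma~\ref{lem:hodge} is an integrated form of an inequality of
Forni \cite{Fo}. The passage from the tensor square to an invariant state is
Bekka's \cite{Be}. Pushing an invariant mean to a projective space is a standard
way to prove a spectral gap, see \cite{Bu,BG}. That a spectral gap gives
exponential mixing is due to Ratner \cite{Rt}. We include a direct argument, in
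which tensor powers play the same role as in \cite{CHH}.
\end{rem}

\begin{rem}
Since we argue by contradiction, we get no explicit rate of mixing. Unlike
\cite{AGY}, we use the rotations as well as the flow. We do not recover the
nearly optimal recurrence exponent, which is a separate result of \cite{AGY},
nor the bound on the essential spectrum in \cite{AG}.
\end{rem}

\section{Statements of the results}

\subsection{The Teichm\"uller flow}

Fix a closed oriented surface $M$ of genus $g\geq1$, a finite non-empty set
$\Sigma=\{A_j\}\subset M$, and integers $\kappa_j\geq1$ with
$\sum(\kappa_j-1)=2g-2$. A point $x$ of the space $\QQ$ is a complex structure on
$M$ together with a holomorphic $1$-form $\omega=\omega_1+i\omega_2$ with divisor
$\sum(\kappa_j-1)A_j$, up to isotopy relative to $\Sigma$. Thus $\QQ$ is a
submanifold of the bundle of holomorphic $1$-forms over the Teichm\"uller space
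of $(M,\Sigma)$. The period map
\[
x\mapsto([\omega_1],[\omega_2])\in H^1(M,\Sigma;\R)^2=H^1(M,\Sigma;\C)
\]
gives local coordinates on $\QQ$, in which $G$ acts linearly through the two
components. Let $\QQ^{(1)}$ be the hypersurface where
$\int_M\omega_1\wedge\omega_2=1$. The mapping class group $\Gamma$ of
$(M,\Sigma)$ acts properly on it and commutes with $G$. The space $X$ is a
connected component of $\QQ^{(1)}/\Gamma$. Lebesgue measure in period coordinates
induces on $X$ a smooth $G$-invariant measure $\nu$.

\begin{thm}[Masur \cite{Ma}, Veech \cite{Ve1,Ve2}]\label{thm:MV}
The measure $\nu$ is finite, and the flow $a_t$ is mixing for it.
\end{thm}

We normalize $\nu$ to have mass one.

\subsection{Exponential decay of correlations}

Let $\sys(x)>0$ be the length of the shortest saddle connection of $x$. The
distance $d$ on $X$ used in \cite{AGY} comes from the Finsler metric
\[
\norm{v}_x=\sup_\gamma\frac{|v(\gamma)|}{|\int_\gamma\omega|},
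\qquad v\in H^1(M,\Sigma;\C),
\]
where $\gamma$ ranges over the saddle connections of $x$. The orbits of $a_t$ and
$r_\theta$ have velocities $[\overline\omega]$ and $i[\omega]$, and both have
norm $1$. Hence
\begin{equation}\label{eq:speed}
d(a_tx,x)\leq|t|,\qquad d(r_\theta x,x)\leq|\theta|.
\end{equation}
We need nothing else about $d$. It is also clear that
\begin{equation}\label{eq:sys}
\sys(a_tx)\geq e^{-|t|}\sys(x),\qquad \sys(r_\theta x)=\sys(x).
\end{equation}

Given an integer $k\geq0$ and $\alpha\in(0,1]$, let $\DD_{k,\alpha}$ be the space
of functions $f:X\to\R$ for which
\[
\norm{f}_{\DD_{k,\alpha}}=\sup_x\ \sys(x)^k|f(x)|
+\sup_{0<d(x,y)<1}\sys(x)^k\frac{|f(y)-f(x)|}{d(x,y)^\alpha}<\infty .
\]

\begin{thm}\label{thm:decay}
Fix $k\geq0$, $\alpha\in(0,1]$, and $p,q\in(1,\infty)$ with $1/p+1/q<1$. There
are $C,\delta>0$ such that
\[
|\Cor_{f,\varphi}(a_t)|\leq Ce^{-\delta t}
\bigl(\norm{f}_{\DD_{k,\alpha}}+\norm{f}_{p}\bigr)
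\bigl(\norm{\varphi}_{\DD_{k,\alpha}}+\norm{\varphi}_{q}\bigr)
\]
whenever $f\in\DD_{k,\alpha}\cap L^p(\nu)$,
$\varphi\in\DD_{k,\alpha}\cap L^q(\nu)$ and $t\geq0$.
\end{thm}

\subsection{A spectral estimate}

Let $H=L^2_0(X,\nu;\C)$ and $U(h)f=f\circ h^{-1}$. Let $V=U\otimes U$ be the
diagonal representation of $G$ on the Hilbert tensor product $H\otimes H$.

\begin{thm}\label{thm:gap}
The operator $\frac13\bigl(I+V(a)+V(r)\bigr)$ on $H\otimes H$ has norm
$\lambda<1$.
\end{thm}

Corollary~\ref{cor:gap} follows at once: if unit vectors $f_n\in H$ were almost
invariant, the vectors $f_n\otimes f_n$ would give $\lambda=1$.

\section{Reduction to the spectral estimate}\label{sec:reduction}

In this section we deduce Theorem~\ref{thm:decay} from Theorem~\ref{thm:gap}.
Observables are real valued. The letter $C$ denotes constants which depend at
most on $X,k,\alpha,p,q$.

\subsection{Decay on average}

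Fix $\delta_0\in(0,1]$ with $\lambda<e^{-2\delta_0}$.

\begin{lem}\label{lem:average}
For $f,\varphi\in L^2(\nu)$ and $t\geq0$,
\[
\int_t^{t+1}\!\int_0^{2\pi}\!\int_0^{2\pi}
\Cor_{f,\varphi}(r_\theta a_sr_{\theta'})^2\dd\theta\dd\theta'\dd s
\leq Ce^{-2\delta_0t}\norm{f}_2^2\norm{\varphi}_2^2 .
\]
\end{lem}

\begin{proof}
We may assume that $f$ and $\varphi$ have mean zero and norm one. Then
\[
\Cor_{f,\varphi}(h)^2=\langle U(h)f,\varphi\rangle^2
=\langle V(h)(f\otimes f),\varphi\otimes\varphi\rangle .
\]
Put $F(h)=\iint\Cor_{f,\varphi}(r_\theta hr_{\theta'})^2\dd\theta\dd\theta'$.
This function is continuous, non-negative, and invariant under rotations on both
sides. In particular $F(h)=F(a_{\log\norm{h}})$, where $\norm{h}$ is the
Euclidean operator norm. Let $\mu$ be the uniform probability measure on
$\{I,a,r\}$. By Theorem~\ref{thm:gap}, the operator $\int V(h)\dd\mu^{*n}(h)$ has
norm at most $\lambda^n$, so
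\begin{equation}\label{eq:walk}
\int F(a_sh)\dd\mu^{*n}(h)\leq4\pi^2\lambda^n\qquad\text{for every }s\in\R.
\end{equation}

If $h$ is in the support of $\mu^{*n}$, then $\norm{h}=\norm{h^{-1}}\leq e^n$.
The function $\tau(s)=\log\norm{a_sh}$ is $1$-Lipschitz, with $\tau(0)\leq n$ and
$\tau(3n)\geq2n$. Therefore
\[
\int_n^{2n}F(a_u)\dd u\leq\int_0^{3n}F(a_{\tau(s)})\,\tau'(s)\dd s
\leq\int_0^{3n}F(a_sh)\dd s .
\]
Averaging over $h$ and using \eqref{eq:walk}, we get
$\int_n^{2n}F(a_u)\dd u\leq12\pi^2n\lambda^n$. For $t\geq2$ take
$n=\lfloor t\rfloor$, so that $[t,t+1]\subset[n,2n]$. For $t<2$ it is enough to
note that $F\leq4\pi^2$.
\end{proof}

The first consequence is a bound on the measure of the thin part, by the usual
concentration argument \cite{GM}.

\begin{lem}\label{lem:tail}
For every $\epsilon>0$, we have $\nu\{\sys<\epsilon\}\leq C\epsilon^{2\delta_0}$.
\end{lem}

\begin{proof}
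Fix $\epsilon_1>0$ such that $E=\{\sys\geq\epsilon_1\}$ has measure at least
$1/2$. We may assume that $\epsilon=\epsilon_1e^{-t-1}$ with $t\geq0$. Let
$B=\{\sys<\epsilon\}$. By \eqref{eq:sys}, the sets $r_\theta a_sr_{\theta'}E$ and
$B$ are disjoint for $s\in[t,t+1]$, so that
$\Cor_{1_E,1_B}(r_\theta a_sr_{\theta'})=-\nu(E)\nu(B)$. Lemma~\ref{lem:average}
gives $\nu(E)^2\nu(B)^2\leq Ce^{-2\delta_0t}\nu(E)\nu(B)$, as required.
\end{proof}

\subsection{Decay at a fixed time}

For $0<\eta<1$, let $\Omega_\eta(f)$ be the supremum of $\norm{f\circ h-f}_2$
over $h=a_s$ and $h=r_s$ with $|s|\leq\eta$.

\begin{lem}\label{lem:pointwise}
For $f,\varphi\in L^2(\nu)$, $t\geq0$ and $0<\eta<1$,
\[
|\Cor_{f,\varphi}(a_t)|\leq C\eta^{-3/2}e^{-\delta_0t}\norm{f}_2\norm{\varphi}_2
+2\Omega_\eta(f)\norm{\varphi}_2+\norm{f}_2\Omega_\eta(\varphi).
\]
\end{lem}

\begin{proof}
Assume again that $f$ and $\varphi$ have mean zero. By Lemma~\ref{lem:average},
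there is a triple $(s,\theta,\theta')\in[0,\eta]^3$ for which
\[
\Cor_{f,\varphi}(r_\theta a_{t+s}r_{\theta'})
=\langle U(a_t)U(a_s)U(r_{\theta'})f,\,U(r_{-\theta})\varphi\rangle
\]
is bounded in absolute value by the first term of the statement. This number
differs from $\langle U(a_t)f,\varphi\rangle$ by at most the sum of the other two
terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Normalize so that $\norm{f}_{\DD_{k,\alpha}}+\norm{f}_p\leq1$ and
$\norm{\varphi}_{\DD_{k,\alpha}}+\norm{\varphi}_q\leq1$. For $R\geq1$, let
$f_R=\max(-R,\min(f,R))$, and define $\varphi_R$ in the same way. Choose
$p_0\in(1,p)$ and $q_0\in(1,q)$ with $1/p_0+1/q_0=1$, and let
$\beta_1=\min(p/p_0,q/q_0)-1>0$. Since
$\int_{|f|>R}|f|^{p_0}\dd\nu\leq R^{p_0-p}$, we have
$\norm{f-f_R}_{p_0}\leq R^{-\beta_1}$. Likewise
$\norm{\varphi-\varphi_R}_{q_0}\leq R^{-\beta_1}$. By H\"older's inequality,
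\begin{equation}\label{eq:trunc}
|\Cor_{f,\varphi}(a_t)-\Cor_{f_R,\varphi_R}(a_t)|\leq4R^{-\beta_1}.
\end{equation}

Let $0<\eta<1$ and $\epsilon=\eta^{\alpha/(k+1)}$. Let $h$ be $a_s$ or $r_s$,
with $|s|\leq\eta$. By \eqref{eq:speed}, we have
$|f_R\circ h-f_R|\leq\eta^\alpha\epsilon^{-k}=\epsilon$ on $\{\sys\geq\epsilon\}$.
Elsewhere this difference is at most $2R$. With Lemma~\ref{lem:tail}, we obtain
\[
\Omega_\eta(f_R)\leq\epsilon+CR\epsilon^{\delta_0}\leq CR\eta^\beta,
\qquad\text{where }\beta=\frac{\delta_0\alpha}{k+1}\leq1 .
\]
The same bound holds for $\varphi_R$. Lemma~\ref{lem:pointwise} with
$\eta=\frac12e^{-\delta_0t/3}$ now yields
\[
|\Cor_{f_R,\varphi_R}(a_t)|\leq CR^2\bigl(e^{-\delta_0t/2}+e^{-\beta\delta_0t/3}\bigr)
\leq CR^2e^{-\beta\delta_0t/3}.
\]
Take $R=e^{\beta\delta_0t/9}$. In view of \eqref{eq:trunc}, the theorem holds
with $\delta=\min(1,\beta_1)\beta\delta_0/9$.
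\end{proof}

\section{Invariant measures on the cosphere bundle}\label{sec:cosphere}

The rest of the paper is devoted to Theorem~\ref{thm:gap}. To avoid orbifold
points, fix a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index (see
\cite[Chapter 6]{FM}), and let $Y$ be the preimage of $X$ in $\QQ^{(1)}/\Gamma'$.
It is a manifold, possibly disconnected. The group $G$ acts smoothly on $Y$ and
preserves a smooth probability measure which projects to $\nu$. It also acts on
the cosphere bundle $S^*Y=(T^*Y\setminus0)/\R_{>0}$.

\begin{prop}\label{prop:cosphere}
A finite positive Borel measure on $S^*Y$ which is invariant under $a$ and $r$
is zero.
\end{prop}

\subsection{The Hodge norm}

For $x\in\QQ^{(1)}$ and $v\in H^1(M;\R)$, let $|v|_x$ be the $L^2$ norm of the
harmonic representative of $v$. It is the least $L^2$ norm of a closed $1$-form
on $M\setminus\Sigma$ with the periods of $v$.

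\begin{lem}\label{lem:hodge}
We have $|v|_{ax}\leq e\,|v|_x$, with equality only if $v\in\R[\omega_2]$. We
have $|v|_{ax}\geq e^{-1}|v|_x$, with equality only if $v\in\R[\omega_1]$.
\end{lem}

\begin{proof}
Write the harmonic representative at $x$ as $u_1\omega_1+u_2\omega_2$. It is the
real part of the holomorphic form $(u_1-iu_2)\omega$, so $u_1-iu_2$ is a
holomorphic function on $M\setminus\Sigma$. For the flat metric of $a_tx$, the
coframe $(e^t\omega_1,e^{-t}\omega_2)$ is orthonormal. Using the same closed form
to bound the norm at $a_tx$, we find
\[
|v|_{a_tx}^2\leq\int_M(e^{-2t}u_1^2+e^{2t}u_2^2)\,\omega_1\wedge\omega_2
\leq e^{2|t|}|v|_x^2 .
\]
For $t=1$, equality forces $u_1=0$. A holomorphic function with imaginary values
is constant, so $v\in\R[\omega_2]$. For $t=-1$, equality forces $u_2=0$, and then
$v\in\R[\omega_1]$. The second assertion of the lemma is the case $t=-1$ at the
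point $ax$.
\end{proof}

\subsection{A monotone function}

In period coordinates, a covector of $\QQ$ is a pair
$\xi=(\xi_1,\xi_2)\in H_1(M,\Sigma;\R)^2$. Scaling identifies $\QQ$ equivariantly
with $\QQ^{(1)}\times\R_{>0}$. Hence the covectors of $\QQ^{(1)}$ at $x$ are
identified with the pairs which vanish on the radial direction, that is,
\begin{equation}\label{eq:radial}
\int_{\xi_1}\omega_1+\int_{\xi_2}\omega_2=0 .
\end{equation}
The group $G$ acts on these pairs by the inverse transpose. Thus $a$ maps
$(\xi_1,\xi_2)$ to $(e^{-1}\xi_1,e\,\xi_2)$, while $r_\theta$ multiplies both
$\omega$ and $\xi_1+i\xi_2$ by $e^{i\theta}$.

Let $\partial:H_1(M,\Sigma;\R)\to\R^\Sigma$ be the boundary map. Its kernel is
$H_1(M;\R)$, which we identify with $H^1(M;\R)$ by Poincar\'e duality. To a
non-zero covector $z=(x,\xi)$ we attach a non-zero pair $(\zeta_1,\zeta_2)$, and
a norm in which to measure its entries, as follows.
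\begin{enumerate}
\item If $(\partial\xi_1,\partial\xi_2)\neq0$, then $\zeta_j=\partial\xi_j$, with
the Euclidean norm of $\R^\Sigma$.
\item Otherwise $\zeta_j=\xi_j\in H^1(M;\R)$, with the Hodge norm at $x$.
\end{enumerate}
Each of the two cases is preserved by $G$. Set
\[
\rho(z)=\frac{|\zeta_2|}{|\zeta_1|+|\zeta_2|}\in[0,1],
\]
and define three exceptional sets
\[
Z_1=\{\zeta_1=0\},\qquad Z_2=\{\zeta_2=0\},\qquad
Z_3=\{\text{case (2) holds and }\xi_1+i\xi_2\in i\R[\overline\omega]\}.
\]
These objects are Borel, and invariant under $\Gamma$ and under scaling of $\xi$.
They therefore descend to $S^*Y$.

\begin{lem}\label{lem:monotone}
We have $\rho(az)\geq\rho(z)$, and the inequality is strict outside
$Z_1\cup Z_2\cup Z_3$.
\end{lem}

\begin{proof}
In case (1), the matrix $a$ divides $|\zeta_1|$ by $e$ and multiplies $|\zeta_2|$
by $e$, so the claim is clear. In case (2), it replaces these two numbers by
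$e^{-1}|\xi_1|_{ax}$ and $e\,|\xi_2|_{ax}$. By Lemma~\ref{lem:hodge}, the first
does not increase and the second does not decrease. Suppose that $\rho$ is
unchanged and that $z\notin Z_1\cup Z_2$. Then both numbers are unchanged, whence
$\xi_1=b_1[\omega_2]$ and $\xi_2=b_2[\omega_1]$ with $b_1,b_2\in\R$. Equation
\eqref{eq:radial} now reads
\[
b_1\int_M\omega_1\wedge\omega_2+b_2\int_M\omega_2\wedge\omega_1=0,
\]
so $b_1=b_2$. Therefore $\xi_1+i\xi_2=ib_1[\overline\omega]$, and $z\in Z_3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cosphere}]
Let $m$ be such a measure. The function $\rho\circ a-\rho$ is non-negative and
has integral zero. By Lemma~\ref{lem:monotone}, $m$ is carried by
$Z_1\cup Z_2\cup Z_3$.

Suppose that $z$ and $r_\theta z$ lie in the same set $Z_j$. If $j=1$ or $2$,
then $\sin\theta=0$, because $r_\theta$ rotates the non-zero pair
$(\zeta_1,\zeta_2)$. If $j=3$, then $e^{2i\theta}$ is real, because $r_\theta$
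multiplies $\xi_1+i\xi_2$ by $e^{i\theta}$ and $\overline\omega$ by
$e^{-i\theta}$. In all cases $\theta\in\frac\pi2\Z$. As $\pi$ is irrational, the
sets $r^nZ_j$, $n\in\Z$, are pairwise disjoint for each $j$. They have the same
measure, so $m(Z_j)=0$.
\end{proof}

\section{Invariant means at infinity}\label{sec:infinity}

A \emph{mean} on $Y$ is a positive linear form $\Lambda$ on the space of bounded
Borel functions, with $\Lambda(1)=1$.

\begin{prop}\label{prop:infinity}
A mean on $Y$ which is invariant under $a$ and $r$ cannot vanish on all of
$C_c^\infty(Y)$.
\end{prop}

\subsection{Short curves}

By a \emph{curve} we mean an isotopy class of simple closed curves in
$M\setminus\Sigma$ which bound neither a disk nor a once-punctured disk. Each
$x\in\QQ^{(1)}$ gives a complex structure on $M\setminus\Sigma$, hence a complete
hyperbolic metric. Let $\ell_x(c)$ be the hyperbolic length of the curve $c$; it
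is continuous in $x$. We use three classical facts.
\begin{enumerate}
\item[(i)] (Collar lemma, \cite[Chapter 4]{Bus}.) There is $\epsilon_0>0$ such
that, for each $x$, the curves with $\ell_x(c)<\epsilon_0$ are disjoint. Their
number is thus at most $N=3g-3+\#\Sigma$.
\item[(ii)] (Wolpert, \cite{Wo}.) A $K$-quasiconformal map multiplies the
hyperbolic length of a curve by at most $K$. Since the identity map from $x$ to
$hx$ is $\norm{h}^2$-quasiconformal, we have
$|\log\ell_{hx}(c)-\log\ell_x(c)|\leq2\log\norm{h}$.
\item[(iii)] (Mumford, \cite{Mu,Ber}.) For $\epsilon>0$, the hyperbolic structures
in which every curve has length at least $\epsilon$ form a compact subset of the
moduli space of $M\setminus\Sigma$.
\end{enumerate}
Define
\[
w_x(c)=\max\Bigl(0,\log\frac{\epsilon_0}{\ell_x(c)}\Bigr),\qquad
W(x)=\sum_cw_x(c).
\]
The function $W$ descends to $Y$. By (i) and (ii),
\begin{equation}\label{eq:weights}
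\sum_c|w_{hx}(c)-w_x(c)|\leq4N\log\norm{h}.
\end{equation}

\begin{lem}\label{lem:proper}
For every $L$, the set $\{W\leq L\}$ is relatively compact in $Y$.
\end{lem}

\begin{proof}
Consider a sequence in this set. All its curves have length at least
$\epsilon_0e^{-L}$. By (iii), and since $\Gamma'$ has finite index, a subsequence
has lifts to $\QQ^{(1)}$ whose complex structures converge in the Teichm\"uller
space of $(M,\Sigma)$. The holomorphic $1$-forms of area one make up a sphere
bundle over that space, so after a further extraction the forms converge as
well. The limit is non-zero, and vanishes to order at least $\kappa_j-1$ at each
$A_j$. These orders already add up to $2g-2$, so the limit belongs to
$\QQ^{(1)}$. Finally, $Y$ is closed in $\QQ^{(1)}/\Gamma'$.
\end{proof}

\subsection{Directions of curves}

Every curve $c$ can be pulled tight in the flat metric of $x$ to a geodesic which
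is a closed chain of saddle connections. Here the chain may touch $\Sigma$ but
not cross it: it lifts to an axis of $c$ in the metric completion of the
universal cover of $M\setminus\Sigma$. The geodesic is unique unless $c$ is the
core of a flat cylinder, in which case all geodesic representatives are parallel
to the core (see \cite[\S2]{DLR}). The directions of the saddle connections in
the chain thus form a well defined finite non-empty subset of $\P^1$. Let
$p_{x,c}$ be the uniform probability measure on this subset.

A chain is geodesic exactly when consecutive segments of its lift meet at angles
at least $\pi$. Linear maps preserve this condition, so
\begin{equation}\label{eq:equiv}
p_{hx,c}=h_*p_{x,c}\qquad\text{for all }h\in G.
\end{equation}
The map $x\mapsto p_{x,c}$ is Borel. Indeed there are countably many chains up to
isotopy, each is the geodesic for a Borel set of $x$, and its directions are
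given by periods.

\begin{proof}[Proof of Proposition~\ref{prop:infinity}]
Suppose that the mean $\Lambda$ is invariant under $a$ and $r$, and vanishes on
$C_c^\infty(Y)$. Given $L>0$, Lemma~\ref{lem:proper} provides
$\chi\in C_c^\infty(Y)$ with $(1+W)^{-1}\leq\chi+(1+L)^{-1}$. Letting
$L\to\infty$, we see that
\begin{equation}\label{eq:null}
\Lambda\bigl((1+W)^{-1}\bigr)=0 .
\end{equation}
For a continuous function $\psi:\P^1\to\R$, put
\[
\Phi_\psi(x)=\frac1{1+W(x)}\sum_cw_x(c)\int_{\P^1}\psi\dd p_{x,c}.
\]
This is $\Gamma$-invariant, and defines a bounded Borel function on $Y$. By
\eqref{eq:equiv} and \eqref{eq:weights},
\[
|\Phi_\psi(hx)-\Phi_{\psi\circ h}(x)|
\leq\sup|\psi|\sum_c\left|\frac{w_{hx}(c)}{1+W(hx)}-\frac{w_x(c)}{1+W(x)}\right|
\leq\sup|\psi|\,\frac{8N\log\norm{h}}{1+W(x)} .
\]
Moreover $1-\Phi_1=(1+W)^{-1}$. It follows from \eqref{eq:null} that
$\psi\mapsto\Lambda(\Phi_\psi)$ is a probability measure on $\P^1$, invariant
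under $a$ and $r$. Since $r$ is an irrational rotation of $\P^1$, this measure is
the uniform one. But the uniform measure is not invariant under $a$.
\end{proof}

\section{Proof of the spectral estimate}\label{sec:proof}

Assume that Theorem~\ref{thm:gap} is false. Three unit vectors $u_1,u_2,u_3$
always satisfy $\norm{u_1+u_2+u_3}^2=9-\sum_{j<l}\norm{u_j-u_l}^2$. Hence there
are unit vectors $F_n\in H\otimes H$ with
\begin{equation}\label{eq:almost}
\norm{V(a)F_n-F_n}\to0,\qquad\norm{V(r)F_n-F_n}\to0 .
\end{equation}

\subsection{An invariant state}

View $H$ as a subspace of $L^2(Y)$, and write $U$ also for the representation of
$G$ on $L^2(Y)$. Then $F_n\in L^2(Y)\otimes H$. Fix a non-principal ultrafilter
on the integers. For a bounded operator $T$ on $L^2(Y)$, let
\[
\Lambda(T)=\lim_n\,\langle(T\otimes I)F_n,F_n\rangle ,
\]
the limit being taken along the ultrafilter. The form $\Lambda$ is linear, and
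satisfies $\Lambda(I)=1$, $\Lambda(T^*T)\geq0$ and $|\Lambda(T)|\leq\norm{T}$.
Since $V(h)^{-1}(T\otimes I)V(h)=U(h)^{-1}TU(h)\otimes I$, we deduce from
\eqref{eq:almost} that
\begin{equation}\label{eq:invariant}
\Lambda\bigl(U(h)^{-1}TU(h)\bigr)=\Lambda(T)\qquad\text{for }h\in\{a,r\}.
\end{equation}

\begin{lem}\label{lem:compact}
The form $\Lambda$ vanishes on compact operators.
\end{lem}

\begin{proof}
If $P$ is the orthogonal projection onto $H$, then $\Lambda(T)=\Lambda(PTP)$.
Rank one projections span a dense subspace of the compact operators on $H$. So it
is enough to consider the projection $P_v$ onto the line through a unit vector
$v\in H$. Let $v_j=U(a^j)v$. We use \eqref{eq:invariant}, and bound the operator
norm by the Hilbert--Schmidt norm:
\[
0\leq\Lambda(P_v)=\Lambda\Bigl(\frac1J\sum_{j=1}^JP_{v_j}\Bigr)
\leq\frac1J\Bigl(\sum_{j,l=1}^J|\langle v_j,v_l\rangle|^2\Bigr)^{1/2}.
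\]
The right side tends to $0$ as $J\to\infty$, because the flow is mixing on $X$
(Theorem~\ref{thm:MV}).
\end{proof}

\subsection{The defect measure}

Let $\Psi$ be the set of classical pseudodifferential operators of order zero on
$Y$ whose Schwartz kernel has compact support. We need the following standard
facts, valid on any manifold with a smooth positive density
\cite[\S18.1]{Ho}.
\begin{enumerate}
\item $\Psi$ is a $*$-algebra of bounded operators on $L^2(Y)$. It contains the
operator of multiplication by any $\chi\in C_c^\infty(Y)$.
\item The principal symbol $\sigma:\Psi\to C_c^\infty(S^*Y)$ is a surjective
homomorphism of $*$-algebras, and $\sigma(\chi)$ is the lift of $\chi$ to $S^*Y$.
\item If $\sigma(T)=0$, then $T$ is compact.
\item If $T\in\Psi$ and $h\in G$, then $U(h)^{-1}TU(h)$ belongs to $\Psi$ and has
principal symbol $\sigma(T)\circ h$.
\end{enumerate}

By (2), (3) and Lemma~\ref{lem:compact}, the formula $m(\sigma(T))=\Lambda(T)$
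defines a linear form $m$ on $C_c^\infty(S^*Y)$, and $m(|b|^2)\geq0$ for every
$b$. Let us check that $m$ is positive. Given $b\geq0$ in $C_c^\infty(S^*Y)$,
choose $\chi\in C_c^\infty(Y)$ with $0\leq\chi\leq1$, equal to $1$ on the
projection of the support of $b$. For $\epsilon>0$, the function
$b+\epsilon\chi^2$ is the square of $\chi\sqrt{b+\epsilon}\in C_c^\infty(S^*Y)$.
Hence $m(b)\geq-\epsilon\Lambda(\chi^2)\geq-\epsilon$, and $m(b)\geq0$.

Thus $m$ is a positive Radon measure on $S^*Y$. Its mass is at most $1$, since
$m(\chi)=\Lambda(\chi)\leq1$ whenever $\chi\in C_c^\infty(Y)$ and
$0\leq\chi\leq1$. By (4) and \eqref{eq:invariant}, it is invariant under $a$ and
$r$. Proposition~\ref{prop:cosphere} shows that $m=0$. In particular,
\[
\Lambda(\chi)=0\qquad\text{for all }\chi\in C_c^\infty(Y).
\]
On the other hand, by \eqref{eq:invariant}, the restriction of $\Lambda$ to
multiplication operators is a mean on $Y$ which is invariant under $a$ and $r$.
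This contradicts Proposition~\ref{prop:infinity}. Theorem~\ref{thm:gap} is
proved, and with it Theorem~\ref{thm:decay} and Corollary~\ref{cor:gap}. \qed

\end{document}
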